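\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}
\newcommand{\LPn}{\mathsf{LP_n}}
\newcommand{\DLP}{\mathsf{DLP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\begin{frontmatter}

\title{A short proof of generation and decidability for periodic $\ell$-pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{GG2} Galatos and Gallardo prove that, for every positive integer $n$, the variety $\LPn$ of $n$-periodic $\ell$-pregroups is generated by $\m F_n(\QQ\lex\ZZ)$ and has a decidable equational theory. We give a short and elementary proof of this theorem. The main step is a pigeonhole argument that cuts a finite counterexample at its long gaps and places the pieces in different copies of $\ZZ$; it replaces all of the linear algebra in the original proof. The resulting counterexamples have polynomial size, and it follows that the equational theory of $\LPn$ is coNP-complete.

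We also recover the representation of periodic $\ell$-pregroups, the decidability of $\m F_n(\ZZ)$, and the fact that the algebras $\m F_n(\ZZ)$ jointly generate the variety of distributive $\ell$-pregroups. In the last result, the period needed to refute an equation drops from exponential to quadratic in its length.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{lattice-ordered pregroup}, or \emph{$\ell$-pregroup}, is a monoid equipped with a lattice order, compatible with multiplication, and with two unary operations subject to
\[
x^{\ell}x\leq 1\leq xx^{\ell}\quad\text{and}\quad xx^{r}\leq 1\leq x^{r}x .
\]
These algebras form a variety in the language $(\wedge,\vee,\cdot,{}^\ell,{}^r,1)$. They are the lattice-ordered versions of the pregroups used by Lambek in linguistics \cite{La}, and they may also be viewed as residuated lattices \cite{GJKO}. When the two \emph{inverses} $x^\ell$ and $x^r$ agree we obtain the lattice-ordered groups ($\ell$-groups). More generally, for $n\in\ZZ^+$ the equation $x^{\ell^n}=x^{r^n}$ defines the variety $\LPn$ of \emph{$n$-periodic} $\ell$-pregroups. Galatos and Jipsen \cite{GJ} showed that $\LPn$ lies inside the variety $\DLP$ of $\ell$-pregroups whose lattice is distributive.

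\medskip

Holland \cite{Ho} represented $\ell$-groups by automorphisms of chains, and Holland and McCleary \cite{HM} decided their equations by means of finite fragments of such representations, called diagrams. Galatos and Hor\v{c}\'{\i}k \cite{GH} extended the representation to $\DLP$, with an algebra $\m F(\m\Omega)$ of residuated maps on a chain $\m\Omega$ in place of the automorphism group. Galatos and Gallardo \cite{GG1} showed that chains of the form $\m J\lex\ZZ$ suffice, adapted diagrams to them, and concluded that $\DLP$ is generated by $\m F(\ZZ)$ and is decidable. In \cite{GG2} they turned to the periodic case. Their main theorem says that $\LPn$ is generated by the algebra $\m F_n(\QQ\lex\ZZ)$ of $n$-periodic elements of $\m F(\QQ\lex\ZZ)$, and that its equational theory is decidable. They also proved that the equational theory of $\m F_n(\ZZ)$ is decidable and that $\DLP=\bigvee\LPn=\bigvee\mathsf V(\m F_n(\ZZ))$.

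Building on this work, Galatos and Santschi axiomatized $\mathsf V(\m F_n(\ZZ))$ in \cite{GS1} and proved in \cite{GS2} that every proper subvariety of $\DLP$ is periodic. They point out in \cite{GS2} that the latter theorem, together with the generation results of \cite{GG1,GG2}, gives a shorter proof of the decidability of $\DLP$. For the theorem on $\LPn$ we know of no proof besides the original one.

The difficulty in that theorem is that periodicity depends on the distances between the points of a diagram, so a bound on the number of points does not make the search for a counterexample finite. In \cite{GG2} the distances are shortened inside $\ZZ$. Each periodic function is factored into a translation and a short function, the constraints on the translations are written as a linear system, and a small solution is obtained from \cite{BFT}. The result is then carried over to $\m J\lex\ZZ$ by a second kind of diagram. Our observation is that for $\LPn$ long distances need not be shortened: they can be made infinite, and then they impose no arithmetical constraint.

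\medskip

In Section~\ref{s: elements} we derive the representation over chains $\m J\lex\ZZ$, note that an $n$-periodic function changes distances by less than $n$, and extend finite $n$-periodic partial functions by an explicit formula. The results of this section are essentially in \cite{GG1,GG2}; we supply short proofs.

In Section~\ref{s: join} we set up diagrams. The treatment of inverses and the use of the successor function follow \cite{GG1}, and spacing embeddings come from \cite{GG2}. We first rewrite all iterated inverses as conjugates of $x$ or $x^\ell$ by powers of the successor. As a result, iterated inverses of partial functions and compatible surjections are not needed, and quadratically many points suffice. The description of $\DLP$ as a join follows at once. In Section~\ref{s: FnZ} we interpret $\m F_n(\ZZ)$ in Presburger arithmetic.

In Section~\ref{s: main} we prove the main theorem. By the pigeonhole principle there is a threshold $T\geq n$, of bounded size, such that no distance in a given diagram lies in $(T,2T]$. The diagram then splits into clusters of diameter at most $T$, which all of its functions respect, and we give each cluster its own copy of $\ZZ$. Choosing an empty range of scales is a standard combinatorial device; only its use here is new. The proof of the main theorem consists of Sections~\ref{s: elements}, \ref{s: diagrams} and~\ref{s: main}. Beyond the basic facts recalled below, it assumes only the two results of \cite{GJ} and \cite{GH} stated in Theorem~\ref{t: known}, on which \cite{GG2} also relies.

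\section{The elements of $\m F_n(\m\Omega)$}\label{s: elements}

Throughout, $n$ is a positive integer and chains are non-empty.

\subsection{Functional $\ell$-pregroups over integral chains}

In every $\ell$-pregroup the operations ${}^\ell$ and ${}^r$ are mutually inverse; each of them fixes $1$, reverses products, and interchanges $\wedge$ and $\vee$ (see \cite{GJ,GJKO}). For $m\in\ZZ$, let $x\mapsto x^{(m)}$ be the $m$th power of the bijection ${}^\ell$. Then $x\mapsto x^{(2k)}$ is an automorphism for every $k\in\ZZ$, and $n$-periodicity amounts to $x^{(2n)}=x$.

The \emph{residual} $f^r$ and the \emph{dual residual} $f^\ell$ of an order-preserving map $f$ on a chain $\m\Omega$, when they exist, are determined by
\[
f(a)\leq b\Leftrightarrow a\leq f^r(b)
\qquad\text{and}\qquad
f^\ell(a)\leq b\Leftrightarrow a\leq f(b).
\]
The maps on which both operations can be iterated indefinitely form a distributive $\ell$-pregroup $\m F(\m\Omega)$, under composition and the pointwise lattice operations \cite{GJKO}. The fixed points of the automorphism $f\mapsto f^{(2n)}$ form a subalgebra $\m F_n(\m\Omega)$, which belongs to $\LPn$.

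\begin{theorem}\label{t: known}
The following hold.
\begin{enumerate}
\item \textnormal{\cite{GJ}} Every $n$-periodic $\ell$-pregroup is distributive.
\item \textnormal{\cite{GH}} Every distributive $\ell$-pregroup embeds in $\m F(\m C)$ for some chain $\m C$.
\end{enumerate}
\end{theorem}

An \emph{integral} chain is a lexicographic product $\m\Omega=\m J\lex\ZZ$, where $\m J$ is a chain; the sets $\{j\}\times\ZZ$ are its \emph{blocks}. We regard $\ZZ$ as an integral chain with one block. For $a\in\Omega$ and $k\in\ZZ$, the point $a+k$ is obtained by adding $k$ to the second coordinate.

The first half of the next theorem is due to \cite{GG1}, and \cite{GG2} quotes it to obtain the second. We include a direct proof, so as to be independent of both papers.

\begin{theorem}\label{t: rep}
Every distributive $\ell$-pregroup embeds in $\m F(\m\Omega)$, and every $n$-periodic $\ell$-pregroup embeds in $\m F_n(\m\Omega)$, for some integral chain $\m\Omega$.
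\end{theorem}

\begin{proof}
Embeddings preserve the equation $x^{(2n)}=x$, so by Theorem~\ref{t: known} it suffices to embed $\m F(\m C)$, for a given chain $\m C$, in some $\m F(\m\Omega)$ with $\m\Omega$ integral. Call two points of $C$ equivalent if only finitely many points lie between them. The classes are convex and isomorphic to intervals of $\ZZ$. Enlarging each class to a copy of $\ZZ$ gives an integral chain $\m\Omega\supseteq\m C$. We claim that for $f\in F(\m C)$, $p,q\in C$ and $k\in\ZZ$,
\begin{equation}\label{e: steps}
p+k\leq q\ \Rightarrow\ f(p)+k\leq f^{(2k)}(q).
\end{equation}
This is clear for $k=0$. For $k=1$, we have $f^\ell f(p)\leq p<q$, so $f^{\ell\ell}(q)\nleq f(p)$. For $k=-1$, if the conclusion fails then $f^{rr}(q)<c<f(p)$ for some $c\in C$; hence $q<f^r(c)<p$, and the hypothesis fails too. For arbitrary $k\neq0$, with sign $\sigma=\pm1$, the hypothesis provides points $p=p_0,\ldots,p_{|k|}=q$ of $C$ with $p_i+\sigma\leq p_{i+1}$. (Take a strictly increasing sequence if $k>0$, and $p_i=\max(p-i,q)$ for $i\geq 1$ if $k<0$.) The cases already treated give $f^{(2\sigma i)}(p_i)+\sigma\leq f^{(2\sigma(i+1))}(p_{i+1})$, and \eqref{e: steps} follows.

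Every point of $\Omega$ has the form $p+k$ with $p\in C$, and we set
\[
\overline f(p+k):=f^{(-2k)}(p)+k .
\]
If $p+k\leq q+m$, then \eqref{e: steps}, applied to $f^{(-2k)}$ and $k-m$, gives $f^{(-2k)}(p)+k\leq f^{(-2m)}(q)+m$. So $\overline f$ is well defined and order-preserving. Since each $f\mapsto f^{(-2k)}$ is an automorphism, $f\mapsto\overline f$ preserves composition, the identity, and pointwise meets and joins. It therefore preserves the inequalities $f^\ell f\leq 1\leq ff^\ell$ and $ff^r\leq 1\leq f^rf$, so $\overline{f^\ell}$ and $\overline{f^r}$ are the dual residual and the residual of $\overline f$. Thus $f\mapsto\overline f$ is a homomorphism into $\m F(\m\Omega)$, and it is injective because $\overline f$ extends $f$.
\end{proof}

On an integral chain, the successor map $s(a):=a+1$ is an invertible element of $\m F(\m\Omega)$, and all iterated inverses can be expressed with its help.

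\begin{lemma}\label{l: shift}
If $\m\Omega$ is integral, $f\in F(\m\Omega)$ and $k\in\ZZ$, then
\[
f^{(2k)}=s^kfs^{-k}\qquad\text{and}\qquad f^{(2k+1)}=s^kf^\ell s^{-k}.
\]
In particular, $f\in F_n(\m\Omega)$ iff $f(a+n)=f(a)+n$ for all $a\in\Omega$.
\end{lemma}

\begin{proof}
For all $a,b$ we have $f^{\ell\ell}(a)\leq b$ iff $a\leq f^\ell(b)$ iff $f^\ell(b)\nleq a-1$ iff $b\nleq f(a-1)$ iff $f(a-1)+1\leq b$. So the automorphism ${}^{\ell\ell}$ is conjugation by $s$. Apply its $k$th power to $f$ and to $f^\ell$.
\end{proof}

\subsection{$n$-periodic partial functions and their extensions}

For points $a,b$ of an integral chain, we put $b-a:=k$ if $b=a+k$. If the block of $b$ is above or below that of $a$, we put $b-a:=+\infty$ or $b-a:=-\infty$, respectively. Thus $a+k\leq b$ iff $k\leq b-a$, and the \emph{distance} $|b-a|$ satisfies the triangle inequality.

We call a partial function $g$ on an integral chain \emph{$n$-periodic} if
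\begin{equation}\label{e: periodic}
a+kn\leq b\ \Rightarrow\ g(a)+kn\leq g(b)
\end{equation}
for all $a,b\in\Dom(g)$ and $k\in\ZZ$; this is the condition used over $\ZZ$ in \cite{GG2}. Such a $g$ is order-preserving. By Lemma~\ref{l: shift}, every restriction of an element of $F_n(\m\Omega)$ is $n$-periodic.

\begin{lemma}\label{l: distance}
If $g$ is an $n$-periodic partial function and $a,b\in\Dom(g)$, then $b-a$ and $g(b)-g(a)$ are either infinite and equal, or finite and less than $n$ apart.
\end{lemma}

\begin{proof}
If $b-a=+\infty$, then \eqref{e: periodic} applies to every $k$, so $g(b)-g(a)=+\infty$. If $b-a$ is finite, then $k=\lfloor (b-a)/n\rfloor$ gives $g(b)-g(a)>(b-a)-n$. Exchanging $a$ and $b$ yields the case $-\infty$ and the bound $g(b)-g(a)<(b-a)+n$.
\end{proof}

Consequently, an $n$-periodic partial function $g$ on $\m J\lex\ZZ$ has the form
\begin{equation}\label{e: components}
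g(j,a)=(\widetilde g(j),g_j(a)),
\end{equation}
where $\widetilde g$ is a strictly increasing partial function on $\m J$ and each $g_j$ is an $n$-periodic partial function on $\ZZ$, possibly empty.

\begin{lemma}\label{l: elements}
The elements of $F_n(\m J\lex\ZZ)$ are the maps $f(j,a)=(h(j),f_j(a))$, where $h$ is an automorphism of $\m J$ and each $f_j:\ZZ\to\ZZ$ is order-preserving and commutes with $s^n$.
\end{lemma}

\begin{proof}
Let $f$ have this form. Each $f_j$ is unbounded in both directions, so $f_j^\ell(a)=\min\{b: a\leq f_j(b)\}$ exists, and $f_j^\ell$ is order-preserving and commutes with $s^n$. Then $(h(j),a)\mapsto(j,f_j^\ell(a))$ is the dual residual of $f$, and it has the stated form again. The same holds for residuals. So $f\in F(\m J\lex\ZZ)$, and $f$ is $n$-periodic by Lemma~\ref{l: shift}.

Conversely, let $f\in F_n(\m J\lex\ZZ)$. By \eqref{e: components} and Lemma~\ref{l: shift}, we only need $\widetilde f$ to be onto. For any point $a$ and for $b=f^\ell(a)$ we have $f(b-1)<a\leq f(b)$. The two outer points share a block, so $a$ lies in the block of $f(b)$.
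\end{proof}

\begin{remark}
Under composition and the pointwise order, the maps in Lemma~\ref{l: elements} form the wreath product $\m{Aut}(\m J)\wr\m F_n(\ZZ)$. So Theorem~\ref{t: rep} also gives the wreath product embedding of \cite{GG2}. We will not need it.
\end{remark}

\begin{lemma}\label{l: extension}
If $\m\Omega$ is $\ZZ$ or $\QQ\lex\ZZ$, then every finite $n$-periodic partial function $g$ on $\m\Omega$ extends to an element of $F_n(\m\Omega)$.
\end{lemma}

\begin{proof}
Let $\m\Omega=\ZZ$. If $g$ is empty we take the identity. Otherwise we set
\[
f(b):=\max\{g(a)+kn : a\in\Dom(g),\ k\in\ZZ,\ a+kn\leq b\};
\]
the maximum exists because $\Dom(g)$ is finite and non-empty. The map $f$ is order-preserving and commutes with $s^n$, so $f\in F_n(\ZZ)$ by Lemma~\ref{l: elements}. If $b\in\Dom(g)$, then $g(b)$ belongs to the displayed set and bounds it by \eqref{e: periodic}; so $f$ extends $g$.

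For $\m\Omega=\QQ\lex\ZZ$, write $g$ as in \eqref{e: components}. Extend $\widetilde g$ to a piecewise linear automorphism of $\QQ$, extend each $g_j$ as above, and apply Lemma~\ref{l: elements}.
\end{proof}

\section{Diagrams and the join of the periodic varieties}\label{s: join}

In this section we isolate the finite part of a counterexample that is responsible for the failure of an equation.

\subsection{Failures in diagrams}\label{s: diagrams}

Let $\eps$ be an equation in the variables $x_1,\ldots,x_l$. Its length $|\eps|$ is the number of occurrences of variables, constants and operation symbols in it, and we set
\[
N_\eps:=4|\eps|^2+1 .
\]
A \emph{normal term} is an expression built by $\cdot$, $\wedge$ and $\vee$ from the \emph{letters} $1$, $s$, $s^{-1}$, $x_i$ and $x_i^\ell$. On both sides of $\eps$ we push the inverses down to the variables, and then we replace $x_i^{(2k)}$ by $s^kx_is^{-k}$ and $x_i^{(2k+1)}$ by $s^kx_i^\ell s^{-k}$. This produces normal terms $u$ and $v$. By Lemma~\ref{l: shift}, they have the same values as the two sides of $\eps$ under every assignment in $\m F(\m\Omega)$, for $\m\Omega$ integral. Each $x_i^{(m)}$ contributes at most $|m|+2\leq|\eps|$ letters, so $u$ and $v$ together have at most $|\eps|^2$ occurrences of letters.

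A \emph{diagram} $\m D=(\Delta,g_1,\ldots,g_l)$ in an integral chain $\m\Omega$ consists of a finite set $\Delta\subseteq\Omega$ and order-preserving partial functions $g_i$ from $\Delta$ to $\Delta$. It is \emph{$n$-periodic} if every $g_i$ is. For a map $f$ on $\Omega$, we write $f|_\Delta$ for the partial function $f\cap(\Delta\times\Delta)$. Every normal term $t$ defines a partial function $t^{\m D}$ on $\Delta$, as follows. The letters $1$, $s$, $s^{-1}$ and $x_i$ denote $\mathrm{id}|_\Delta$, $s|_\Delta$, $s^{-1}|_\Delta$ and $g_i$, while
\[
(x_i^\ell)^{\m D}(a)=b\quad\text{iff}\quad b-1,b\in\Dom(g_i)\ \text{ and }\ g_i(b-1)<a\leq g_i(b).
\]
There is at most one such $b$, since $g_i$ is order-preserving. Products denote compositions, and $\wedge$ and $\vee$ denote the minimum and the maximum at the points where both arguments are defined. We say that $\eps$ \emph{fails} in $\m D$ if $u^{\m D}(p)$ and $v^{\m D}(p)$ are defined and distinct for some $p\in\Delta$.

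\begin{lemma}\label{l: diagram}
Let $\m\Omega$ be integral and $f_1,\ldots,f_l\in F(\m\Omega)$.
\begin{enumerate}
\item If $\eps$ fails under the assignment $x_i\mapsto f_i$, then it fails in the diagram $(\Delta,f_1|_\Delta,\ldots,f_l|_\Delta)$ for some $\Delta$ with $|\Delta|\leq N_\eps$.
\item If $\eps$ fails in a diagram $(\Delta,g_1,\ldots,g_l)$ in $\m\Omega$ and each $f_i$ extends $g_i$, then $\eps$ fails under the assignment $x_i\mapsto f_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $t^f$ for the value of a normal term $t$ under the assignment, and $\m D$ for the diagram in question. Note that
\begin{equation}\label{e: ell}
f_i^\ell(a)=b\quad\text{iff}\quad f_i(b-1)<a\leq f_i(b).
\end{equation}

(1) We collect in a set $P(t,a)$ the points used in computing $t^f(a)$. We put $P(x_i^\ell,a):=\{b-1,b,f_i(b-1),f_i(b)\}$, where $b=f_i^\ell(a)$, and $P(t,a):=\{t^f(a)\}$ for every other letter $t$. Also,
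\begin{align*}
P(t_1t_2,a)&:=P(t_2,a)\cup P(t_1,t_2^f(a)),\\
P(t_1\wedge t_2,a)=P(t_1\vee t_2,a)&:=P(t_1,a)\cup P(t_2,a).
\end{align*}
By \eqref{e: ell} and induction on $t$, the set $P(t,a)$ contains $t^f(a)$, it has at most four points for each occurrence of a letter in $t$, and $t^{\m D}(a)=t^f(a)$ whenever $\{a\}\cup P(t,a)\subseteq\Delta$. Choose $p$ with $u^f(p)\neq v^f(p)$ and take $\Delta:=\{p\}\cup P(u,p)\cup P(v,p)$.

(2) By \eqref{e: ell} and induction on $t$, the map $t^f$ extends $t^{\m D}$. Hence $u^f\neq v^f$.
\end{proof}

A \emph{spacing embedding} of a diagram $\m D=(\Delta,g_1,\ldots,g_l)$ is a strictly increasing map $e$ from $\Delta$ to an integral chain such that $e(a+1)=e(a)+1$ whenever $a,a+1\in\Delta$. It yields the diagram $\m D^e:=(e[\Delta],eg_1e^{-1},\ldots,eg_le^{-1})$.

\begin{lemma}\label{l: transport}
If $\eps$ fails in $\m D$ and $e$ is a spacing embedding of $\m D$, then $\eps$ fails in $\m D^e$.
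\end{lemma}

\begin{proof}
We have $t^{\m D}(a)=b\Rightarrow t^{\m D^e}(e(a))=e(b)$ for every normal term $t$. For letters this holds because $e$ preserves $<$ and the successor relation on $\Delta$, and it passes to compositions, minima and maxima. Now use that $e$ is injective.
\end{proof}

\subsection{The join}

As observed in \cite{GG2}, a diagram that fits inside one period is automatically periodic. With the diagrams above, this gives the following theorem, which is proved in \cite{GG2} for $n=2^{|\eps|}|\eps|^4$.

\begin{theorem}\label{t: join}
If $n\geq 4|\eps|^2+1$, then $\eps$ fails in $\DLP$ iff it fails in $\m F_n(\ZZ)$.
\end{theorem}

\begin{proof}
If $\eps$ fails in $\DLP$, then by Theorem~\ref{t: rep} and Lemma~\ref{l: diagram}(1) it fails in a diagram with at most $n$ points. Numbering these points $0,1,2,\ldots$ in increasing order is a spacing embedding into $\ZZ$, so by Lemma~\ref{l: transport} we may assume that $\Delta\subseteq\{0,\ldots,n-1\}$. Each $g_i$ then satisfies \eqref{e: periodic}: for $k>0$ the hypothesis is false, for $k<0$ the conclusion is true, and the case $k=0$ is order preservation. By Lemmas~\ref{l: extension} and~\ref{l: diagram}(2), $\eps$ fails in $\m F_n(\ZZ)$. The converse holds since $\m F_n(\ZZ)\in\DLP$.
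\end{proof}

\begin{corollary}
$\DLP=\bigvee\LPn=\bigvee\mathsf V(\m F_n(\ZZ))$, although $\mathsf V(\m F_n(\ZZ))\neq\LPn$ for every $n$.
\end{corollary}

\begin{proof}
The equalities follow from Theorem~\ref{t: join} and $\mathsf V(\m F_n(\ZZ))\subseteq\LPn\subseteq\DLP$. For the last claim we repeat the argument of \cite{GG2}. Let $\gamma(x):=x\vee x^{(2)}\vee\cdots\vee x^{(2n-2)}$. In $\m F_n(\ZZ)$ the values of $\gamma$ are fixed by ${}^{\ell\ell}$, so they commute with $s$ and are translations. Hence $\m F_n(\ZZ)$ satisfies $\gamma(x)\gamma(y)=\gamma(y)\gamma(x)$. On $\ell$-groups, all of which lie in $\LPn$, this equation is commutativity, so it fails in $\m{Aut}(\QQ)$.
\end{proof}

\section{Decidability for $\m F_n(\ZZ)$}\label{s: FnZ}

In \cite{GG2} the analysis of $\m F_n(\ZZ)$ is the main step toward $\LPn$. Here it is a separate matter, and nothing in this section is used later. We rely on Presburger's theorem \cite{Pr} that the first-order theory of $(\ZZ,+,\leq,0,1)$ is decidable.

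\begin{theorem}\label{t: FnZ}
The first-order theory of $\m F_n(\ZZ)$, and in particular its equational theory, is decidable, uniformly in $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l: elements}, the map $f\mapsto(f(0),\ldots,f(n-1))$ identifies $F_n(\ZZ)$ with the set of integer tuples satisfying $c_0\leq\cdots\leq c_{n-1}\leq c_0+n$. In these coordinates, $f(a)=b$ is expressed by the Presburger formula
\[
\exists q\ \bigvee_{i=0}^{n-1}\bigl(a=nq+i\ \text{ and }\ b=nq+c_i\bigr).
\]
The identity, composition, meet, join and the two inverses are first-order definable from this relation and the order of $\ZZ$. For instance, $g=f^\ell$ iff $\forall a\forall b\,(g(a)\leq b\Leftrightarrow a\leq f(b))$. So every sentence about $\m F_n(\ZZ)$ translates effectively into an equivalent sentence about $(\ZZ,+,\leq,0,1)$.
\end{proof}

Theorems~\ref{t: join} and~\ref{t: FnZ} give back the decidability result of \cite{GG1}.

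\begin{corollary}
The variety $\DLP$ has a decidable equational theory.
\end{corollary}

\section{Generation and decidability for \textnormal{$\LPn$}}\label{s: main}

It remains to move an $n$-periodic diagram into a bounded part of $\QQ\lex\ZZ$ while keeping it $n$-periodic. The following example shows why it helps to have many blocks available.

\begin{example}
Let $n=1$, $\Delta=\{0,100,200\}\subseteq\ZZ$, $g(0)=100$ and $g(100)=200$. A spacing embedding into $\ZZ$ keeps $g$ $1$-periodic only if it keeps the two gaps equal. Conditions of this kind make up the linear systems of \cite{GG2}. If instead we send the three points, in order, to three different blocks, then \eqref{e: periodic} holds wherever in these blocks we put them.
\end{example}

For $N\in\ZZ^+$, we consider the finite subset
\[
B_n(N):=\{1,\ldots,N\}\times\{0,1,\ldots,2^{N^2}n\}
\]
of $\QQ\lex\ZZ$.

\begin{lemma}\label{l: cut}
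Every $n$-periodic diagram $\m D$ with at most $N$ points has a spacing embedding $e$ into $\QQ\lex\ZZ$, with image in $B_n(N)$, such that $\m D^e$ is $n$-periodic.
\end{lemma}

\begin{proof}
Let $\m D=(\Delta,g_1,\ldots,g_l)$. There are fewer than $N^2$ distances between distinct points of $\Delta$, so one of the $N^2$ disjoint intervals $(2^in,2^{i+1}n]$, where $0\leq i<N^2$, contains none of them. Write this interval as $(T,2T]$. Then $n\leq T\leq 2^{N^2}n$ and, for all $a,b\in\Delta$,
\begin{equation}\label{e: gap}
|b-a|\leq 2T\ \Rightarrow\ |b-a|\leq T .
\end{equation}
For $a,b\in\Delta$, let $a\sim b$ mean $|b-a|\leq T$. By \eqref{e: gap} and the triangle inequality, $\sim$ is an equivalence relation. Moreover, for $g\in\{g_1,\ldots,g_l\}$ and $a,b\in\Dom(g)$,
\begin{equation}\label{e: respect}
a\sim b\quad\text{iff}\quad g(a)\sim g(b).
\end{equation}
Indeed, if one of the two distances is at most $T$, then by Lemma~\ref{l: distance} the other is at most $T+n\leq 2T$, and \eqref{e: gap} applies.

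The classes of $\sim$ are convex in $\Delta$. We list them as $\Delta_1<\cdots<\Delta_q$ and define
\[
e(a):=(j,\ a-\min\Delta_j)\qquad\text{for }a\in\Delta_j .
\]
The map $e$ is strictly increasing, takes values in $B_n(N)$, preserves differences within each class, and sends different classes to different blocks. Since $T\geq1$, it is a spacing embedding.

To see that $\m D^e$ is $n$-periodic, let $g\in\{g_1,\ldots,g_l\}$, $a,b\in\Dom(g)$ and $e(a)+kn\leq e(b)$; we need $e(g(a))+kn\leq e(g(b))$. If $a\sim b$, then by \eqref{e: respect} the map $e$ preserves both $b-a$ and $g(b)-g(a)$, so the inequality follows from the $n$-periodicity of $g$. If $a\not\sim b$, then $e(a)$ lies in a lower block than $e(b)$, so $a<b$. Hence $g(a)\leq g(b)$, and $g(a)\not\sim g(b)$ by \eqref{e: respect}. Therefore $e(g(a))$ lies in a lower block than $e(g(b))$, and the inequality holds again.
\end{proof}

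\begin{theorem}\label{t: main}
For every $n\in\ZZ^+$ and every equation $\eps$, the following are equivalent.
\begin{enumerate}
\item $\eps$ fails in $\LPn$.
\item $\eps$ fails in an $n$-periodic diagram in $\QQ\lex\ZZ$ that has at most $N_\eps$ points, all in $B_n(N_\eps)$.
\item $\eps$ fails in $\m F_n(\QQ\lex\ZZ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Theorem~\ref{t: rep}, $\eps$ fails in $\m F_n(\m\Omega)$ for some integral $\m\Omega$. By Lemma~\ref{l: diagram}(1), it fails in a diagram with at most $N_\eps$ points whose functions are restrictions of elements of $F_n(\m\Omega)$. This diagram is $n$-periodic, so Lemmas~\ref{l: cut} and~\ref{l: transport} give (2).

$(2)\Rightarrow(3)$. Extend the functions of the diagram by Lemma~\ref{l: extension} and apply Lemma~\ref{l: diagram}(2).

$(3)\Rightarrow(1)$. The algebra $\m F_n(\QQ\lex\ZZ)$ belongs to $\LPn$.
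\end{proof}

\begin{corollary}
For every $n\in\ZZ^+$, we have $\LPn=\mathsf V(\m F_n(\QQ\lex\ZZ))$.
\end{corollary}

\begin{corollary}
For every $n\in\ZZ^+$, the equational theory of $\LPn$ is decidable. More precisely, it is coNP-complete.
\end{corollary}

\begin{proof}
There are finitely many diagrams $(\Delta,g_1,\ldots,g_l)$ with $\Delta\subseteq B_n(N_\eps)$. Such a diagram is $n$-periodic iff
\[
\lfloor (b-a)/n\rfloor\leq\lfloor (g_i(b)-g_i(a))/n\rfloor
\]
for all $i$ and all $a,b\in\Dom(g_i)$, where $\lfloor\pm\infty/n\rfloor:=\pm\infty$. Whether $\eps$ fails in it is seen by tabulating $t^{\m D}$ for the subterms $t$ of $u$ and $v$. So condition (2) of Theorem~\ref{t: main} is decidable.

A diagram as in (2) has at most $N_\eps=4|\eps|^2+1$ points, each written with $O(N_\eps^2+\log n)$ bits, and both tests take polynomial time. Hence failure in $\LPn$ is in NP. For hardness, note that $\LPn$ is a non-trivial variety with distributive lattice reducts, so a lattice equation holds in $\LPn$ iff it holds in all distributive lattices. The latter problem is coNP-hard \cite{HRB}.
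\end{proof}

\end{document}
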